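\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}

\title{Noise as Money in Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random utility model of a two-sided market, the utility of a partner is a systematic term plus independent noise. The stable matchings of large markets have been described when the noise is bounded, and when it is logit noise or is rescaled to behave like it. The case of Gaussian noise with fixed variance, and of unbounded light tails generally, has remained open.

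We resolve this case for noise with tail roughly $\exp(-t^p/p)$, $p>1$, and arbitrary bounded systematic utilities. Although no money changes hands, (1) every stable matching is asymptotically a competitive equilibrium of a market \emph{with} transfers, whose surplus is a weighted sum of the two sides' systematic utilities; (2) one extra agent puts all of the weight on the short side, while a balanced market has a stable matching for every weight; and (3) with common values, all stable matchings of a balanced market are assortative exactly when $p>2$. For the critical Gaussian case we find the limiting sorting pattern explicitly.
\end{abstract}

\section{Introduction}

Does it matter, for who matches with whom, whether partners can pay each other? Classical theory says that it does. With transfers, a stable outcome maximizes total surplus \citep{shapley}. Without transfers, a stable matching \citep{gale} can be far from doing so, and the two models can predict opposite sorting patterns from the same utilities \citep{becker}.

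Applied models add idiosyncratic noise to each utility, and a substantial literature asks what stable matchings look like when such a market is large. There are answers for two kinds of noise. When noise is bounded and agents agree on systematic values, the market sorts as it would without noise \citep{lee,leeyariv,agarwal}. When noise is of logit type, it persists in the limit and matches remain diffuse \citep{menzel,abz}. Between them lies Gaussian noise, a standard empirical specification \citep{logan,boyd}. To our knowledge there has been no description of the stable matchings for Gaussian noise of fixed variance on both sides, even when agents agree on systematic values.

We give such a description. Our starting point is an idea of \citet{peng23}: once stability is written in terms of cutoffs, an agent's outcome depends on the best of many noisy draws, and under light tails the best draw is predictable. They use this to determine which applicants are hired when firms evaluate them independently. When both sides are noisy, a match depends on the best of many \emph{pairs} of draws. We show that the best pairs concentrate on a curve, and that moving along this curve plays the role of a payment. This has three consequences.

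\begin{itemize}
\item First, stable matchings solve an assignment problem. Under Gaussian noise, if the median applicant obtains their $n^\theta$-th choice, then the matching asymptotically maximizes $\sqrt{1-\theta}$ times the applicants' systematic utility plus $\sqrt{\theta}$ times the firms'.
\item Second, competition sets the weights. If one side has even one more agent than the other, every stable matching asymptotically maximizes the short side's systematic utility, whatever the long side prefers. In a balanced market every weight occurs.
\item Third, sorting on common values has a threshold at the Gaussian tail. The intermediate stable matchings of a balanced market are perfectly sorted for lighter tails, partly sorted for the Gaussian, and unsorted for heavier tails.
\end{itemize}

\subsection{Overview of Model}

There are $n$ applicants and $m\ge n$ firms, each with one position. Every agent's utility for every partner is a bounded systematic term plus an independent draw from a fixed noise distribution. The systematic terms are arbitrary, so they can encode quality, location, or any other source of correlation in preferences. Our statements hold with high probability for all stable matchings at once.

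\paragraph{Why noise acts as money.} Let $e^{-h(t)}$ be the probability that a draw exceeds $t$. Among $n$ potential partners, an agent can expect to find one with whom the two draws exceed $(s,t)$ when $h(s)+h(t)$ is somewhat below $\log n$, and not when it is somewhat above. For Gaussian noise, the boundary is roughly a circle of radius $\sqrt{2\log n}$. An applicant who accepts a slightly worse draw can therefore find a similar firm that likes them slightly more. Systematic utilities are bounded, so only a bounded arc of the circle is relevant, and a bounded arc of a large circle is nearly straight. A straight utility frontier is what transferable utility means.

\paragraph{Scope.} The results are asymptotic, and we make no claim about markets of moderate size. Our efficiency statements concern systematic utilities. The noise terms are the currency, and the theorems do not say that their total is maximized.

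\subsection{Overview of Results and Comparison to Past Work}

\paragraph{Efficiency.} Theorem~\ref{thm:eq} turns cutoffs into equilibrium payoffs of an assignment game. \citet{leeyariv} show that under bounded noise, stable matchings can stay inefficient when systematic utilities are submodular. Gaussian noise of any fixed variance removes this inefficiency, and can reverse the direction of sorting (Example~\ref{ex:becker}). \citet{menzel} allows Gaussian draws, but scales them up with the market and gives agents strong outside options. His limit is diffuse and weights the two sides equally. Our limit is an exact optimum, and its weights are set by the market.

\paragraph{Competition.} \citet{akl} show that with uniformly random preferences, one extra agent gives the short side its top choices. Correlation can weaken or remove this effect: see \citet{agarwal} for bounded noise and \citet{wang} for Mallows preferences. Theorem~\ref{thm:rate} shows that in our model the effect survives arbitrary systematic utilities, and that it also decides who matches with whom. The proof also establishes the short-side advantage in logit markets, which \citet{abz} expected but did not prove.

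\paragraph{An extension: sorting.} With common values, every complete matching of a balanced market has the same surplus, so sorting depends on the curvature of the frontier. Under bounded noise or Mallows preferences, all stable matchings are assortative \citep{lee,agarwal,wang}. Theorem~\ref{thm:sort} locates the tail at which this stops being true. The threshold is Gaussian, whereas the threshold for hiring the best applicants in \citet{peng23,peng24} is exponential.

\section{Model and Preliminaries}

Applicants are indexed by $i\in[n]$ and firms by $j\in[m]$, where $n\le m=O(n)$. Applicant $i$ has utility $U_{ij}+\eps_{ij}$ for firm $j$, and firm $j$ has utility $V_{ij}+\zeta_{ij}$ for applicant $i$. The \emph{systematic utilities} $U_{ij},V_{ij}\in[0,M]$ are deterministic and may depend on $n$; the bound $M$ is fixed. The \emph{noise} terms $\eps_{ij},\zeta_{ij}$ are i.i.d.\ from a fixed atomless distribution $\DD$.

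Everyone prefers any partner to none, so a stable matching matches every applicant. A \emph{matching} will mean an injection $\mu:[n]\to[m]$. We say that the market \emph{has types} if $U_{ij}=U(x_i,y_j)$ and $V_{ij}=V(x_i,y_j)$, where $x_i,y_j$ lie in fixed compact metric spaces and $U,V$ are fixed continuous functions.

``With high probability'' means with probability tending to $1$ as $n\to\infty$. All error terms are deterministic and uniform over stable matchings.

\subsection{Noise with a tail exponent}

Write $\Fb(t)=\Pr[\eps_{ij}>t]$ and $h(t)=-\log\Fb(t)$, with $h(-\infty)=0$.

\begin{definition}[Tail Exponent]
The distribution $\DD$ has \textbf{tail exponent} $p>1$ if $h$ is finite, is twice continuously differentiable for large $t$, and satisfies $h''(t)\sim(p-1)t^{p-2}$ as $t\to\infty$.
\end{definition}

Then $h'(t)\sim t^{p-1}$ and $h(t)\sim t^p/p$. The density proportional to $e^{-|t|^p/p}$ has tail exponent $p$; in particular, the standard Gaussian has tail exponent $2$. Other variances, including different variances on the two sides, are covered by rescaling $U$ and $V$. Except in Corollary~\ref{cor:logit}, we assume that $\DD$ has tail exponent $p>1$. We use the notation
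\[
L=\log n,\qquad \ell=3\log L,\qquad q=1-\tfrac1p,\qquad \tau=(pL)^{1/p},\qquad g=\tau^{p-1}=(pL)^q .
\]
The best of $n$ draws is about $\tau$, and $g$ is about the slope of $h$ there. Note that $\ell=o(g)$ and $g=o(L)$. Define $\tau^*=O(\tau)$ by $h(\tau^*-M)=3L$.

\begin{lemma}[Linearization Lemma]\label{lem:lin}
Uniformly over $t\in[-\infty,\tau^*]$ and $s\in[0,M]$,
\begin{enumerate}
\item[(i)] $0\le h(t)-h(t-s)=O(g)$, and
\item[(ii)] $h(t)-h(t-s)=g\,s\,(h(t)/L)^q+o(g)$.
\end{enumerate}
\end{lemma}

\subsection{Cutoffs}

The \emph{cutoffs} $a_i$ and $b_j$ of a matching $\mu$ are the utilities that applicant $i$ and firm $j$ receive in it, with $b_j=-\infty$ if $j$ is unmatched. The matching is \emph{stable} if no pair has both $U_{ij}+\eps_{ij}>a_i$ and $V_{ij}+\zeta_{ij}>b_j$. Define
\begin{equation}\label{eq:slack}
\phi_{ij}=h(a_i-U_{ij})+h(b_j-V_{ij})-L,\qquad K_{ij}=e^{-\phi_{ij}}/n .
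\end{equation}
Thus $K_{ij}$ is the probability that fresh draws for the pair $(i,j)$ would clear both cutoffs. We summarize each side's cutoffs by its \emph{level}, $A\ge0$ or $B\ge0$, where
\[
e^{-A}=\frac1n\sum_i e^{-h(a_i)},\qquad e^{-B}=\frac1m\sum_j e^{-h(b_j)} .
\]
An agent's \emph{rank} is the position of their partner in their preference list. The \emph{rank exponent} $\theta=\theta(\mu)\in[0,1]$ is defined by requiring that the applicants' median rank equal $m^\theta$.

\subsection{Preliminary analysis}

The next proposition is the two-sided counterpart of concentration of the maximum. For a large constant $C_1$, call applicant $i$ \emph{typical} if $|h(a_i)-A|\le C_1g$, and firm $j$ \emph{typical} if $|h(b_j)-B|\le C_1g$.

\begin{proposition}[Cutoffs Concentrate on a Curve]\label{prop:curve}
With high probability, every stable matching has all cutoffs at most $\tau^*$ and satisfies the following.
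\begin{enumerate}
\item[(i)] $\phi_{ij}\ge-\ell$ for all but $O(n^2/L)$ pairs, and $\phi_{i\mu(i)}\le\ell$ for all but $n/L$ applicants.
\item[(ii)] $A+B=L+O(g)$, and all but $O(n/L)$ agents are typical.
\item[(iii)] Typical applicants have rank $e^{B+O(g)}$, and typical matched firms have rank $e^{A+O(g)}$. In particular, $B=\theta L+O(g)$ and $A=(1-\theta)L+O(g)$.
\end{enumerate}
\end{proposition}

Part (i) says that few pairs have a good chance of blocking, and that few matched pairs are exceptionally lucky. These two facts will become dual feasibility and complementary slackness.

\section{Main Results: Efficiency and Competition}\label{sec:main}

\subsection{Efficiency}

Given a stable matching with rank exponent $\theta$, define the weights and the surplus
\[
w=(1-\theta)^q,\qquad w'=\theta^q,\qquad W_{ij}=w\,U_{ij}+w'\,V_{ij}.
\]

\begin{theorem}[Stable Matchings Are Competitive Equilibria]\label{thm:eq}
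With high probability, every stable matching $\mu$ has the following properties.
\begin{enumerate}
\item[(i)] There are payoffs $u_i,v_j=O(1)$, with $v_j\ge0$ for every firm and $v_j=0$ for every unmatched firm, such that
\begin{align*}
u_i+v_j&\ge W_{ij}-o(1)&&\text{for all but $O(n^2/L)$ pairs,}\\
u_i+v_{\mu(i)}&\le W_{i\mu(i)}+o(1)&&\text{for all but $O(n/L)$ applicants.}
\end{align*}
\item[(ii)] If the market has types, then, with the maximum taken over all matchings $\nu$,
\[
\sum_i W_{i\mu(i)}\ge\max_\nu\sum_i W_{i\nu(i)}-o(n).
\]
\end{enumerate}
\end{theorem}

Without the error terms, the conditions in (i) define a competitive equilibrium of the assignment game with surplus $W$ in which every applicant must be placed. Part (ii) needs some assumption such as types. If $U$ and $V$ are the identity matrix, the optimum uses $n$ particular pairs, and almost none of them have good enough draws to be matched.

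\begin{example}[Noise Reverses Sorting]\label{ex:becker}
Let $m=n$, let types be evenly spaced in $[0,1]$, and let $U(x,y)=V(x,y)=x+y-xy/2$. Everyone prefers higher types, so without noise the unique stable matching is positively assortative. But the surplus is strictly submodular, so the unique optimal coupling is $y=1-x$. After adding Gaussian noise of any fixed positive variance, every stable matching is asymptotically \emph{negatively} assortative.
\end{example}

\paragraph{Intuition for Theorem~\ref{thm:eq}.} Typical applicants have nearly the same value of $h'(a_i)$, namely $gw$, and typical firms have $h'(b_j)\approx gw'$. So $\phi_{ij}/g$ is approximately a function of $i$, plus a function of $j$, minus $W_{ij}$. Proposition~\ref{prop:curve}(i) says that this quantity is nearly nonnegative on most pairs and nearly nonpositive on most matched pairs.

\subsection{Competition}

It remains to determine which weights occur.

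\begin{theorem}[Competition Sets the Weights]\label{thm:rate}
The following hold.
\begin{enumerate}
\item[(i)] If $m>n$, then with high probability every stable matching has $\theta=O(L^{-1/p})$. If $m=n$, the same is true of the applicant-optimal stable matching.
\item[(ii)] If $m=n$ and $\theta_0\in(0,1)$ is fixed, then with high probability some stable matching has $\theta=\theta_0+O(L^{-1/p})$.
\end{enumerate}
\end{theorem}

By symmetry, the firm-optimal stable matching of a balanced market has $\theta=1-O(L^{-1/p})$. Since $w/(w+w')$ ranges continuously over $[0,1]$, the two theorems immediately give the following.

\begin{corollary}[The Short Side Chooses]
Suppose that the market has types.
\begin{enumerate}
\item[(i)] If $m>n$, then with high probability every stable matching maximizes $\sum_iU_{i\mu(i)}$ over all matchings, up to $o(n)$.
\item[(ii)] If $m=n$ and $\lambda\in[0,1]$ is fixed, then with high probability some stable matching maximizes $\sum_i[\lambda U_{i\mu(i)}+(1-\lambda)V_{i\mu(i)}]$ over all matchings, up to $o(n)$.
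\end{enumerate}
\end{corollary}

For example, if $U_{ij}=y_j$ is a common value, part (i) says that essentially only the $n$ best firms are matched. This is a one-to-one analogue of the wisdom-of-crowds theorem of \citet{peng23}.

\paragraph{Intuition for Theorem~\ref{thm:rate}.} Deferred acceptance stops once $n$ firms hold an applicant. A firm with no applicant is a sensitive test of how far applicants have moved down their lists, since it would attract one of them if they had moved far. So applicants stay near the top. In a balanced market, one selective firm can prolong the process, and its threshold tunes the outcome for everyone.

The proof of Theorem~\ref{thm:rate}(i) needs little from the noise. It also covers logit preferences with bounded scores, which correspond to Gumbel noise.

\begin{corollary}[Short-Side Advantage in Logit Markets]\label{cor:logit}
Let $\DD$ be the standard Gumbel distribution and let $m>n$. With high probability, in every stable matching, all but $O(n/\log n)$ applicants have rank at most $(\log n)^{O(1)}$, and all but $O(n/\log n)$ matched firms have rank at least $n/(\log n)^{O(1)}$.
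\end{corollary}

\section{An Extension: Sorting on Common Values}\label{sec:sort}

Suppose now that applicants have values $x_i\in[0,M]$, firms have values $y_j\in[0,M]$, and $U_{ij}=y_j$ and $V_{ij}=x_i$. We ask whether high values match with high values.

\subsection{Model setup}

A \emph{$\delta$-inversion} of $\mu$ is a pair of applicants $(i,i')$ with $x_i>x_{i'}+\delta$ and $y_{\mu(i)}<y_{\mu(i')}-\delta$. We call a sequence of matchings \emph{assortative} if, for every $\delta>0$, the number of $\delta$-inversions is $o(n^2)$.

When $m=n$, let $P_n$ and $Q_n$ be the empirical distributions of the $x_i$ and the $y_j$, and let $\gamma_\mu$ be that of the pairs $(x_i,y_{\mu(i)})$. Let $d$ be the Wasserstein-$1$ distance. Partial sorting is described by the following standard family of couplings.

\begin{lemma}\label{lem:bridge}
For probability measures $P,Q$ on $[0,M]$ and $\kappa\ge0$, there is a unique coupling $\Gamma_\kappa(P,Q)$ of $P$ and $Q$ whose density with respect to $P\otimes Q$ has the form $e^{\kappa xy-\psi(x)-\chi(y)}$ with $\psi,\chi$ continuous. It depends continuously on $(\kappa,P,Q)$.
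\end{lemma}

Note that $\Gamma_0(P,Q)=P\otimes Q$ represents no sorting at all.

\subsection{Analysis}

\begin{theorem}[The Gaussian Threshold for Sorting]\label{thm:sort}
Fix $\delta>0$. With high probability, the following hold.
\begin{enumerate}
\item[(i)] If $m>n$ or $p>2$, every stable matching has $O(n^2/L)$ $\delta$-inversions. If $m=n$, the applicant-optimal and firm-optimal stable matchings have this property for every $p>1$.
\item[(ii)] If $m=n$ and $p\le2$, every stable matching with $\theta\in[\delta,1-\delta]$ satisfies $d(\gamma_\mu,\Gamma_\kappa(P_n,Q_n))\le\delta$, where
\[
\kappa=\begin{cases}0&\text{if }p<2,\\[2pt] 1/\sqrt{\theta(1-\theta)}&\text{if }p=2.\end{cases}
\]
\end{enumerate}
\end{theorem}

The matchings in part (ii) exist by Theorem~\ref{thm:rate}(ii). If $P_n$ and $Q_n$ converge to limits that are not point masses, these matchings are not assortative, because the density of $\Gamma_\kappa$ is bounded below. So in such a balanced market, \emph{all stable matchings are assortative if and only if $p>2$}.

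As an illustration, take standard Gaussian noise, and let half of each side have value $0$ and half have value $1$. In the two extreme stable matchings, almost everyone has a partner of their own value. At $\theta=1/2$, the fraction who do tends to $1/(1+e^{-1})\approx0.73$.

\paragraph{Intuition for Theorem~\ref{thm:sort}.} When $\theta$ is bounded away from $0$ and $1$, cutoffs are nearly linear in values, with slopes $\rho=w'/w$ for applicants and $1/\rho$ for firms. The only part of $\log K_{ij}$ that does not split into a function of $i$ and a function of $j$ is then about $(\rho\,h''(a_i)+h''(b_j)/\rho)\,x_iy_j$. Its coefficient vanishes, converges, or diverges according to whether $p<2$, $p=2$, or $p>2$.

\section{Extended Related Work}

\paragraph{Cutoffs and noisy evaluation.} Cutoff descriptions of stability go back at least to \citet{adachi} and \citet{azevedo}. \citet{peng23} combine cutoffs with concentration of the maximum, and \citet{peng24} extend this to arbitrary applicant preferences. Both papers have a continuum of applicants and noise only in the firms' evaluations, and both focus on who is matched. We study finite one-to-one markets with noise on both sides, and determine who is matched to whom.

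\paragraph{Random matching markets.} The trade-off between the two sides' ranks in Proposition~\ref{prop:curve} is a coarse form of the law of hyperbola, due to \citet{pittel} for uniform preferences and to \citet{abz} for logit preferences. \citet{lee} introduced the argument that two large groups of poorly served agents must contain a blocking pair, and Proposition~\ref{prop:curve}(i) is in that spirit. \citet{che} show that competition for popular objects dissipates idiosyncratic utility under deferred acceptance; Theorem~\ref{thm:eq} interprets this kind of loss as a price.

Our proof of Theorem~\ref{thm:rate} uses the method of letting one agent reject proposals \citep{kmp,cai}, and an alternating-path argument of a standard kind \citep{roth}. Our proof of Theorem~\ref{thm:sort}(ii) uses the integral formula of \citet{knuth}. It borrows from \citet{abz} the use of matrix scaling and of union bounds over submarkets. Those authors also expect unbalanced logit markets to have an essentially unique stable matching, which we do not address.

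\paragraph{Matching and optimal transport.} The matching equations of \citet{dagsvik} and \citet{menzel} are the optimality conditions of entropically regularized transport; see \citet{fahli}. Theorem~\ref{thm:eq} can be read as an unregularized counterpart with endogenous weights. \citet{ers} connect stability to transport by a different route, through aligned preferences. We need no alignment between $U$ and $V$.

\section{Conclusion}

In a large market with unbounded light-tailed noise, agents trade off their own idiosyncratic utility against their partner's at a nearly constant rate. As a result,
\begin{enumerate}
\item stable matchings are competitive equilibria of a market with transfers,
\item any imbalance makes the short side's systematic utility the objective, and
\item in balanced markets with common values, the Gaussian tail is the threshold for sorting.
\end{enumerate}
Natural next steps are to allow firms many positions, and to let the noise shrink with the market so that the frontier stays curved.

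{\small
\begin{thebibliography}{99}
\bibitem[Adachi(2000)]{adachi} H. Adachi. On a characterization of stable matchings. \emph{Economics Letters}, 68, 2000.
\bibitem[Agarwal and Cole(2022)]{agarwal} I. Agarwal and R. Cole. Stable matching: Choosing which proposals to make. arXiv:2204.04162, 2022.
\bibitem[Ashlagi et al.(2017)]{akl} I. Ashlagi, Y. Kanoria, and J. Leshno. Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy}, 125, 2017.
\bibitem[Ashlagi et al.(2023)]{abz} I. Ashlagi, M. Braverman, and G. Zhao. Welfare distribution in two-sided random matching markets. arXiv:2302.08599, 2023.
\bibitem[Azevedo and Leshno(2016)]{azevedo} E. Azevedo and J. Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 124, 2016.
\bibitem[Becker(1973)]{becker} G. Becker. A theory of marriage: Part I. \emph{Journal of Political Economy}, 81, 1973.
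\bibitem[Boyd et al.(2013)]{boyd} D. Boyd, H. Lankford, S. Loeb, and J. Wyckoff. Analyzing the determinants of the matching of public school teachers to jobs. \emph{Journal of Labor Economics}, 31, 2013.
\bibitem[Cai and Thomas(2019)]{cai} L. Cai and C. Thomas. The short-side advantage in random matching markets. arXiv:1910.04406, 2019.
\bibitem[Che and Tercieux(2019)]{che} Y.-K. Che and O. Tercieux. Efficiency and stability in large matching markets. \emph{Journal of Political Economy}, 127, 2019.
\bibitem[Dagsvik(2000)]{dagsvik} J. Dagsvik. Aggregation in matching markets. \emph{International Economic Review}, 41, 2000.
\bibitem[Echenique et al.(2024)]{ers} F. Echenique, J. Root, and F. Sandomirskiy. Stable matching as transport. arXiv:2402.13378, 2024.
\bibitem[Fahli and Galichon(2026)]{fahli} A. Fahli and A. Galichon. Optimal transport in economics. arXiv:2609.06277, 2026.
\bibitem[Gale and Shapley(1962)]{gale} D. Gale and L. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69, 1962.
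\bibitem[Knuth(1976)]{knuth} D. Knuth. \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal, 1976.
\bibitem[Knuth et al.(1990)]{kmp} D. Knuth, R. Motwani, and B. Pittel. Stable husbands. \emph{Random Structures and Algorithms}, 1, 1990.
\bibitem[Lee(2017)]{lee} S. Lee. Incentive compatibility of large centralized matching markets. \emph{Review of Economic Studies}, 84, 2017.
\bibitem[Lee and Yariv(2018)]{leeyariv} S. Lee and L. Yariv. On the efficiency of stable matchings in large markets. Working paper, 2018.
\bibitem[Logan et al.(2008)]{logan} J. Logan, P. Hoff, and M. Newton. Two-sided estimation of mate preferences for similarities in age, education, and religion. \emph{Journal of the American Statistical Association}, 103, 2008.
\bibitem[Menzel(2015)]{menzel} K. Menzel. Large matching markets as two-sided demand systems. \emph{Econometrica}, 83, 2015.
\bibitem[Peng and Garg(2023)]{peng23} K. Peng and N. Garg. Monoculture in matching markets. arXiv:2312.09841, 2023.
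\bibitem[Peng and Garg(2024)]{peng24} K. Peng and N. Garg. Wisdom and foolishness of noisy matching markets. arXiv:2402.16771, 2024.
\bibitem[Pittel(1992)]{pittel} B. Pittel. On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability}, 2, 1992.
\bibitem[Roth and Sotomayor(1990)]{roth} A. Roth and M. Sotomayor. \emph{Two-Sided Matching}. Cambridge University Press, 1990.
\bibitem[Shapley and Shubik(1971)]{shapley} L. Shapley and M. Shubik. The assignment game I: The core. \emph{International Journal of Game Theory}, 1, 1971.
\bibitem[Sinkhorn(1967)]{sinkhorn} R. Sinkhorn. Diagonal equivalence to matrices with prescribed row and column sums. \emph{American Mathematical Monthly}, 74, 1967.
\bibitem[Wang(2026)]{wang} B. Wang. Random matching markets with correlated preferences. arXiv:2603.24526, 2026.
\end{thebibliography}
}

\appendix

\section{Preliminary Results}

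Throughout the appendix, $n$ is large. Fix $t_0>0$ such that $h'$ and $h''$ are positive on $[t_0,\infty)$.

\subsection{Linearization}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
If $t\ge\sqrt\tau$, then on $[t-M,t]$ we have
\[
h'=(1+o(1))\,t^{p-1}=(1+o(1))(p\,h(t))^q=(1+o(1))\,g\,(h(t)/L)^q .
\]
Since $h(t)=O(L)$, both parts follow. If $t<\sqrt\tau$, then $h(t)-h(t-s)\le h(t_0+M)+Mh'(\sqrt\tau)=o(g)$ and $h(t)/L=o(1)$, so again both parts hold.
\end{proof}

\subsection{Concentration of cutoffs}

\begin{lemma}\label{lem:event}
With high probability, all of the following hold.
\begin{enumerate}
\item[(E1)] Every noise term $z$ has $h(z)\le3L$.
\item[(E2)] Every stable matching has $\sum_{i,j}K_{ij}\le4nL$.
\item[(E3)] At most $n/L$ pairs have $h(\eps_{ij})+h(\zeta_{ij})>L+\ell$.
\item[(E4)] For every applicant $i$ and integer $k\ge0$, the number of firms $j$ with $h(\eps_{ij})\ge k$ lies between $me^{-k}/2-3L$ and $2me^{-k}+3L$. The same holds for every firm, with $\zeta$ and $n$ in place of $\eps$ and $m$.
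\end{enumerate}
\end{lemma}

\begin{proof}
Since $\DD$ is atomless, the variables $h(\eps_{ij})$ and $h(\zeta_{ij})$ are i.i.d.\ standard exponentials. So (E1) fails with probability at most $2nm/n^3=O(1/n)$.

For (E2), fix a matching $\mu$ and condition on the noise of its $n$ matched pairs. This determines the cutoffs. Every other pair then blocks independently with probability $K_{ij}$, so
\begin{equation}\label{eq:stableprob}
\Pr[\mu\text{ is stable}\mid\text{cutoffs}]\le\exp\Big(\sum_iK_{i\mu(i)}-\sum_{i,j}K_{ij}\Big).
\end{equation}
When $\sum K_{ij}>4nL$, this is at most $e^{n-4nL}$. A union bound over the at most $m^n\le e^{2nL}$ matchings gives (E2).

The expected number of pairs in (E3) is $nm(1+L+\ell)e^{-L-\ell}=O(n/L^2)$, so Markov's inequality gives (E3).

For (E4), a binomial variable $Z$ with mean $\bar Z$ satisfies $\Pr[Z\ge2\bar Z+r]\le e^{-r}$ and $\Pr[Z\le\bar Z/2-r]\le e^{-r}$, by Markov's inequality for $e^{Z}$ and $e^{-Z}$. Take $r=3L$ and a union bound over agents and $k\le3L$. Larger $k$ are covered by (E1).
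\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Assume (E1)--(E4), and let $\mu$ be stable. By (E1), all cutoffs are at most $\tau^*$.

\textbf{Part (i).} A pair with $\phi_{ij}<-\ell$ has $K_{ij}>L^3/n$, so by (E2) there are at most $4n^2/L^2$ such pairs. A matched pair has $\phi_{ij}=h(\eps_{ij})+h(\zeta_{ij})-L$, so the second claim is (E3).

\textbf{Part (ii).} Since $U,V\ge0$, we have $K_{ij}\ge e^{-h(a_i)-h(b_j)}$. By (E2), $nm\,e^{-A-B}\le4nL$, and hence $A+B\ge L-\ell$. By Markov's inequality, at most $n/L^3$ applicants have $h(a_i)<A-\ell$, and at most $m/L^3$ firms have $h(b_j)<B-\ell$. Together with part (i) and Lemma~\ref{lem:lin}(i), this shows that all but $O(n/L)$ matched pairs satisfy
\[
h(a_i)\ge A-\ell,\qquad h(b_j)\ge B-\ell,\qquad h(a_i)+h(b_j)\le L+O(g).
\]
It follows that $A+B=L+O(g)$, and that both members of such a pair are typical if $C_1$ is large enough. An unmatched firm has $h(b_j)=0\le B$, so it is typical unless it is among the firms with $h(b_j)<B-\ell$.

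\textbf{Part (iii).} The rank of applicant $i$ lies between $|\{j:\eps_{ij}>a_i\}|$ and $|\{j:\eps_{ij}\ge a_i-M\}|$. For typical $i$, both $h(a_i)$ and $h(a_i-M)$ are $A+O(g)$. Also $me^{-A}=e^{B+O(g)}$. By (E4), the rank is at most $e^{B+O(g)}+3L$ and at least $\max\{1,e^{B-O(g)}-3L\}$. Since $B\ge0$ and $3L=e^{O(g)}$, the rank is $e^{B+O(g)}$. The argument for firms is the same. Most applicants are typical, so $\theta\log m=B+O(g)$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:eq}}

Assume the conclusions of Proposition~\ref{prop:curve}.

\textbf{Part (i).} Set
\begin{equation}\label{eq:payoffs}
u_i=\frac{h(a_i)+B-L}{g},\qquad v_j=\frac{h(b_j)-B}{g}.
\end{equation}
These are $O(1)$ for typical agents. Truncate them to a fixed interval large enough that no typical agent is affected. For typical $i$ and $j$, we have $h(a_i)/L=1-\theta+o(1)$ and $h(b_j)/L=\theta+o(1)$. So Lemma~\ref{lem:lin}(ii) and \eqref{eq:slack} give
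\[
\phi_{ij}/g=u_i+v_j-W_{ij}+o(1).
\]
As $\ell=o(g)$, both inequalities follow from Proposition~\ref{prop:curve}(i) and (ii). Unmatched firms have $h(b_j)=0$, so they attain $\min_jv_j$. Subtract this minimum from every $v_j$ and add it to every $u_i$.

\textbf{Part (ii).} Fix $\eta>0$. Partition the applicants' type space into finitely many cells such that, for every $y$, both $U(\cdot,y)$ and $V(\cdot,y)$ vary by at most $\eta$ on each cell. Let $c(i)$ be the set of applicants in the same cell as $i$. Given a matching $\nu$, put $\pi_{ij}=1/|c(i)|$ if $j\in\nu(c(i))$, and $\pi_{ij}=0$ otherwise. Every row of $\pi$ sums to $1$. Column $j$ sums to $1$ if $\nu$ matches $j$, and to $0$ otherwise. Moreover,
\[
\sum_iW_{i\nu(i)}\le\sum_{i,j}\pi_{ij}W_{ij}+2\eta n .
\]
Rows with $|c(i)|<n/\sqrt L$ have total weight $o(n)$. In the other rows $\pi_{ij}\le\sqrt L/n$, so the $O(n^2/L)$ exceptional pairs of part (i) also have total weight $o(n)$. Payoffs are bounded, and therefore
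\[
\sum_{i,j}\pi_{ij}W_{ij}\le\sum_iu_i+\sum_jv_j+o(n)=\sum_i(u_i+v_{\mu(i)})+o(n)\le\sum_iW_{i\mu(i)}+o(n).
\]
The first step uses $v_j\ge0$, and the second uses $v_j=0$ for unmatched firms. Since $\eta$ is arbitrary, the result follows. \qed

\subsection{Deferred acceptance with one firm removed}

We run applicant-proposing deferred acceptance in the following form. Firm $1$ has a threshold $t_1=t\in[-\infty,\infty)$, and every other firm has threshold $t_k=-\infty$. A proposal is \emph{acceptable} if the firm's utility for it exceeds the firm's threshold. Each firm holds its best acceptable proposal so far. In each step, the lowest-indexed applicant who is neither held nor finished proposes to their best untried firm. An applicant who has tried every firm makes a last dummy proposal of utility $-\infty$ and is then finished.

The outcome is stable for the truncated preferences, and for $t=-\infty$ it is the applicant-optimal stable matching \citep{gale}. Each applicant's final cutoff $a_i$ is the utility of their last proposal.

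For a firm $k$, the \emph{$k$-free run} is this algorithm in the market without $k$. It is independent of the noise terms involving $k$. Let $c_i^k(T)$ be the utility of applicant $i$'s latest proposal in its first $T$ steps, or $+\infty$ if there is none. Say that $k$ is \emph{reached by time $T$} if some $i$ has $U_{ik}+\eps_{ik}>c_i^k(T)$ and $V_{ik}+\zeta_{ik}>t_k$.

After an unacceptable proposal to $k$, the same applicant moves next. So until $k$ receives an acceptable proposal, the full run consists of the $k$-free run interleaved with unacceptable proposals to $k$. It completes step $T$ of the $k$-free run before $k$ receives an acceptable proposal exactly when $k$ is not reached by time $T$. Define
\[
Z_k(T)=\sum_i\Fb\big(c_i^k(T)-U_{ik}\big)\,\Fb(t_k-V_{ik}),
\]
which is nondecreasing in $T$ and has $Z_k(0)=0$. Conditionally on the $k$-free run,
\begin{equation}\label{eq:reach}
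1-e^{-Z_k(T)}\le\Pr[k\text{ is reached by time }T]\le Z_k(T).
\end{equation}

\begin{lemma}\label{lem:da}
For $m\ge n$, with probability $1-O(n^{-2})$ the outcome satisfies $\sum_ie^{-h(a_i)}\le(3L+1)e^{h(t)}$.
\end{lemma}

\begin{proof}
For each $k$, apply \eqref{eq:reach} at the first time, if any, at which $Z_k\ge3L$. With probability at least $1-m/n^3$, it follows that $Z_k(T)<3L$ for all $k$ and $T$ such that $k$ is not reached by time $T$.

If some firm $k$ ends up empty, let $T$ be the length of the $k$-free run. Then $k$ is not reached by time $T$, and $a_i=c_i^k(T)$ for all $i$.

Otherwise $m=n$. Let $k$ be the last firm to receive its first acceptable proposal. That proposal ends the run. Let $T$ be the number of steps of the $k$-free run completed before it. Then $k$ is not reached by time $T$, and $a_i=c_i^k(T)$ for all $i$ but the last proposer.

In both cases, $\sum_i\Fb(a_i)\Fb(t)\le Z_k(T)+1<3L+1$.
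\end{proof}

\begin{lemma}\label{lem:path}
Let $m>n$, and let $\nu$ be a stable matching of the market without firm $j$. If a stable matching $\mu$ of the full market matches $i$ to $j$, then $i$ prefers $j$ to $\nu(i)$.
\end{lemma}

\begin{proof}
Both matchings match every applicant. Put $j_0=j$ and $i_1=i$. Define $j_r=\nu(i_r)$, and $i_{r+1}=\mu^{-1}(j_r)$ for as long as $\mu$ matches $j_r$. The firms $j_0,j_1,\dots$ are distinct, because $\nu$ does not use $j_0$. So the path ends at a firm $j_R$ that is unmatched under $\mu$, and which therefore prefers $i_R$ to its outcome under $\mu$.

Suppose $j_r$ prefers $i_r$ to its outcome under $\mu$. By stability of $\mu$, applicant $i_r$ prefers $j_{r-1}$ to $j_r$. If $r\ge2$, stability of $\nu$ then implies that $j_{r-1}$ prefers $i_{r-1}$ to $i_r$, its partner under $\mu$. Descending from $r=R$ to $r=1$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

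\textbf{Part (i).} We show that $B=O(g)$. This suffices by Proposition~\ref{prop:curve}(iii), since $g/L=O(L^{-1/p})$.

For the applicant-optimal stable matching, Lemma~\ref{lem:da} with $t=-\infty$ gives $A\ge L-\ell$. Hence $B=O(g)$ by Proposition~\ref{prop:curve}(ii).

Now let $m>n$. Fix a firm $j$, and let $a_i^j$ be the cutoffs in the applicant-optimal stable matching of the market without $j$. They are independent of the noise involving $j$. By Lemma~\ref{lem:da} and the bound for (E1), with probability $1-O(1/n)$ they are at most $\tau^*$ and satisfy $\sum_ie^{-h(a_i^j)}\le3L+1$. Condition on such cutoffs.

Let $\bar b_j$ be the largest cutoff of $j$ in any stable matching. By Lemma~\ref{lem:path}, $\bar b_j>s$ requires some $i$ with $U_{ij}+\eps_{ij}>a_i^j$ and $V_{ij}+\zeta_{ij}>s$. For $s\le\tau^*$, Lemma~\ref{lem:lin}(i) bounds the probability of this by
\[
\sum_i\Fb(a_i^j-M)\,\Fb(s-M)\le(3L+1)\,e^{O(g)-h(s)} .
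\]
Take $h(s)=C_2g$, with $C_2$ a constant large enough that the bound is at most $1/L$. Removing the conditioning, $\Pr[h(\bar b_j)>C_2g]=O(1/L)$. By Markov's inequality, with high probability at least half of the firms have $h(\bar b_j)\le C_2g$. Then every stable matching has $e^{-B}\ge e^{-C_2g}/2$.

\textbf{Part (ii).} Run the algorithm with the threshold $t$ given by $h(t)=\theta_0L$, and call the outcome $\nu$. By Lemma~\ref{lem:da}, with high probability its applicant level satisfies
\begin{equation}\label{eq:lowerA}
A\ge(1-\theta_0)L-\ell .
\end{equation}
If firm $1$ ends up empty, then $\nu$ is stable in the market without firm $1$, where applicants are the long side. By the proof of part (i) with the sides exchanged, with high probability every stable matching of that market has $A=O(g)$. This contradicts \eqref{eq:lowerA}. So with high probability firm $1$ is matched. Its partner is then better than every applicant it rejected, so $\nu$ is stable for the true preferences.

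For the reverse of \eqref{eq:lowerA}, let $T$ be the last time in the $1$-free run with $Z_1(T)\le1/L$. By \eqref{eq:reach}, with high probability firm $1$ is not reached by time $T$. Since firm $1$ is eventually matched, $T$ is not the final time of that run. One step increases $Z_1$ by at most $\Fb(t-M)=n^{-\theta_0+o(1)}$, so $Z_1(T)\ge1/(2L)$. Applicants only move down their lists, so $a_i\le c_i^1(T)$ for all $i$. Therefore
\[
\frac1{2L}\le\sum_i\Fb(a_i-M)\,\Fb(t-M)\le e^{L-A-\theta_0L+O(g)} .
\]
With \eqref{eq:lowerA}, this gives $A=(1-\theta_0)L+O(g)$. Proposition~\ref{prop:curve}(iii) completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{cor:logit}]
For Gumbel noise, $h'(t)=z/(e^z-1)\le1$ with $z=e^{-t}$. So Lemma~\ref{lem:lin}(i) holds if we redefine $g=\ell$. The proof of Proposition~\ref{prop:curve}, and the proof that $B=O(g)$ above, use the tail assumption only through Lemma~\ref{lem:lin}(i), $\ell=O(g)$, and $g=o(L)$. Hence $B=O(\ell)$ and $A=L-O(\ell)$, and Proposition~\ref{prop:curve}(iii) gives the ranks.
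\end{proof}

\section{Proofs for Section~\ref{sec:sort}}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
If $\gamma$ and $\gamma'$ both have the stated form, then $\log(d\gamma/d\gamma')$ is a function of $x$ plus a function of $y$. It has the same integral under $\gamma$ and $\gamma'$, so $\KL(\gamma\|\gamma')+\KL(\gamma'\|\gamma)=0$. This proves uniqueness.

For finitely supported $P$ and $Q$, existence is the theorem of \citet{sinkhorn}: the rows and columns of a positive matrix can be rescaled to give any prescribed positive row and column sums with equal totals.

Whenever the coupling exists, the marginal conditions give $\psi(x)=\log\int e^{\kappa xy-\chi(y)}\,dQ(y)$ on the support of $P$, and symmetrically for $\chi$. These formulas extend $\psi$ and $\chi$ to $\kappa M$-Lipschitz functions on $[0,M]$, which are bounded in terms of $\kappa$ and $M$ once we normalize $\psi(0)=0$. Along any convergent sequence of triples $(\kappa,P,Q)$, the Arzel\`a--Ascoli theorem gives subsequences on which $\psi$ and $\chi$ converge uniformly. The couplings then converge to a coupling of the stated form for the limiting triple. This gives existence in general and, with uniqueness, continuity.
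\end{proof}

\subsection{Proof of Theorem~\ref{thm:sort}(i)}

Assume the conclusions of Proposition~\ref{prop:curve}, and the bound $B=O(g)$ from the proof of Theorem~\ref{thm:rate}(i) where it applies. Exchanging the sides if $m=n$, we may assume in every case that $A\ge B$, and that either $B=O(g)$ or $p>2$. Typical applicants then have $a_i=\Theta(\tau)$. Constants below may depend on $\delta$.

Let $(i,i')$ be a $\delta$-inversion, with $j=\mu(i)$ and $j'=\mu(i')$. Thus $x_i>x_{i'}+\delta$ and $y_{j'}>y_j+\delta$. For all but $O(n^2/L)$ pairs $(i,i')$, all four agents are typical and
\[
\phi_{ij},\ \phi_{i'j'}\le\ell,\qquad\phi_{ij'},\ \phi_{i'j}\ge-\ell .
\]
We show that no $\delta$-inversion has these properties. Define
\[
H(a)=h(a-y_j)-h(a-y_{j'}),\qquad J(b)=h(b-x_{i'})-h(b-x_i).
\]
Both functions are bounded on $(-\infty,t_0+M]$. On $[t_0+M,\infty)$ they are increasing, and their value at $z$ is at least $\delta h'(z-M)$. Lower bounds on $\phi_{ij'}-\phi_{ij}$, on $\phi_{ij'}-\phi_{i'j'}$, and on $\phi_{ij'}+\phi_{i'j}-\phi_{ij}-\phi_{i'j'}$ give, respectively,
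\begin{align}
h(b_{j'}-x_i)-h(b_j-x_i)&\ge H(a_i)-2\ell,\label{eq:s1}\\
h(a_i-y_{j'})-h(a_{i'}-y_{j'})&\ge J(b_{j'})-2\ell,\label{eq:s2}\\
[H(a_i)-H(a_{i'})]+[J(b_{j'})-J(b_j)]&\le4\ell.\label{eq:s3}
\end{align}
Write $b=b_{j'}$. The right side of \eqref{eq:s1} is $\Omega(g)$, so $b>b_j$ and $b=\Omega(g^{1/p})$. Hence $J(b)=\Omega(b^{p-1})=\Omega(g^q)$, which is much larger than $\ell$. Now \eqref{eq:s2} gives $a_i>a_{i'}$, so $H(a_i)\ge H(a_{i'})$. By \eqref{eq:s3},
\begin{equation}\label{eq:s4}
J(b)-J(b_j)\le4\ell .
\end{equation}

Let $b^-=\max\{b_j,b/2\}$. Since $b\to\infty$, we have $J(b_j)\le J(b^-)$. Since $h'=O(b^{p-1})$ on $[b/2-M,b]$, inequality \eqref{eq:s1} gives $b-b^-=\Omega(\min\{b,g/b^{p-1}\})$. Finally, $J'=\Omega(b^{p-2})$ on $[b/2,b]$. Therefore
\[
J(b)-J(b_j)=\Omega(\min\{b^{p-1},g/b\}).
\]
We already know that $b^{p-1}=\Omega(g^q)$. If $B=O(g)$, then $b=O(g^{1/p})$, so $g/b=\Omega(g^q)$. If $p>2$, then $b=O(\tau)$ gives $g/b=\Omega(\tau^{p-2})$. In either case the minimum grows like a positive power of $L$, contradicting \eqref{eq:s4}. \qed

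\subsection{Proof of Theorem~\ref{thm:sort}(ii)}

Let $m=n$ and $p\le2$, and put $c_p=\lim_{t\to\infty}h''(t)$. Thus $c_2=1$, and $c_p=0$ for $p<2$. Constants may depend on $\delta$.

\paragraph{Step 1: Cutoffs are nearly linear in values.} Assume the conclusions of Proposition~\ref{prop:curve}, and let $\mu$ be stable with $\theta\in[\delta,1-\delta]$. Then $h^{-1}(A)$ and $h^{-1}(B)$ are $\Theta(\tau)$, and typical cutoffs lie within $O(1)$ of them. In those ranges, $h'=g(w+o(1))$ and $h'=g(w'+o(1))$ respectively. By \eqref{eq:payoffs}, for typical agents, $u_i-wa_i$ and $v_j-w'b_j$ are each constant up to $o(1)$.

Put $\bar u_i=u_i-w'x_i$ and $\bar v_j=v_j-wy_j$. These are bounded, and $\bar u_i+\bar v_j=u_i+v_j-W_{ij}$. By Theorem~\ref{thm:eq}(i), this sum is at least $-o(1)$ on all but $o(n^2)$ pairs, while
\[
\sum_{i,j}(\bar u_i+\bar v_j)=n\sum_i(\bar u_i+\bar v_{\mu(i)})\le o(n^2).
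\]
Hence $\sum_{i,j}|\bar u_i+\bar v_j|=o(n^2)$. So, apart from $o(n)$ agents, $\bar u_i$ and $\bar v_j$ are each constant up to $o(1)$. With $\rho=w'/w$, we conclude that there are $\alpha,\beta=\Theta(\tau)$ such that all but $o(n)$ agents satisfy
\[
a_i=\alpha+\rho x_i+o(1),\qquad b_j=\beta+y_j/\rho+o(1).
\]
Here $\rho$ is bounded away from $0$ and $\infty$, and $\kappa=c_p(\rho+1/\rho)$.

\paragraph{Step 2: Passing to a submarket.} Fix a small $\eta>0$. From now on, constants in $O(\eta)$ and $O(\eta n)$ do not depend on $\eta$, while $o(\cdot)$ terms may. Round $\alpha,\beta,\rho$ to multiples of $\eta$, keeping the same names, and let $\tilde\kappa=c_p(\rho+1/\rho)$. There are $O(\tau^2/\eta^3)$ possible triples. By Step 1, there is a set $S$ of $N\ge(1-\eta)n$ applicants such that the cutoffs of $S$ and $S'=\mu(S)$ lie in the \emph{window}
\[
|a_i-\alpha-\rho x_i|\le C\eta,\qquad|b_j-\beta-y_j/\rho|\le C\eta,
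\]
for a constant $C$. The restriction $\sigma:S\to S'$ of $\mu$ is stable in the submarket $S\times S'$.

Let $\tilde x_i,\tilde y_j$ be the values rounded down to multiples of $\eta$, and let $P,Q$ be their empirical distributions over $S$ and $S'$. Let $\gamma_\sigma$ be the empirical distribution of $(\tilde x_i,\tilde y_{\sigma(i)})$ over $S$. Let $\gamma^*=\Gamma_{\tilde\kappa}(P,Q)$, with density $G(x,y)$, and write $G_{ij}=G(\tilde x_i,\tilde y_j)$.

\paragraph{Step 3: The probability that one matching is stable.} Fix $(\alpha,\beta,\rho,S,S',\sigma)$, and work with the unconditioned noise. We claim that
\begin{equation}\label{eq:one}
\Pr[\sigma\text{ is stable in }S\times S'\text{ with cutoffs in the window}]\le\frac{e^{O(\eta n)+o(n)}}{N!}\prod_{i\in S}G_{i\sigma(i)} .
\end{equation}
In the window,
\[
h(a_i-y_j)=h(a_i)+[h(\alpha-y_j)-h(\alpha)]-\int_\alpha^{a_i}\!\!\int_0^{y_j}h''(t-s)\,ds\,dt,
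\]
and the double integral equals $c_p\rho\,\tilde x_i\tilde y_j+O(\eta)$. The analogous identity holds for $h(b_j-x_i)$. Therefore
\[
K_{ij}=\xi_i\,\omega_j\,G_{ij}\,e^{O(\eta)},
\]
where $\xi_i$ is $e^{-h(a_i)}$ times a constant depending on $i$, and $\omega_j$ is $e^{-h(b_j)}$ times a constant depending on $j$. These constants do not depend on the cutoffs. The bracketed term above is $O(g)$, so throughout the window $\log\omega_j=-h(\beta)+O(g)$.

The noise density in this range is $h'e^{-h}$. Also $|d\xi_i|=\xi_ih'(a_i)\,da_i$ and $h'(a_i-y_j)=(1+o(1))h'(a_i)$, and similarly for firms. So the joint density of the cutoffs, in the variables $(\xi,\omega)$, is
\[
e^{o(n)}\prod_{i\in S}\frac{K_{i\sigma(i)}}{\xi_i\,\omega_{\sigma(i)}}=e^{O(\eta n)+o(n)}\prod_{i\in S}G_{i\sigma(i)} .
\]
In the window $K_{ij}=o(1)$. So by \eqref{eq:stableprob}, the conditional probability of stability is at most $e^{o(n)}\exp(-e^{-O(\eta)}\sum_{i,j}\xi_i\omega_jG_{ij})$. Integrate each $\xi_i$ over $(0,\infty)$. To prove \eqref{eq:one}, it remains to show that
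\[
I:=\int\prod_{i\in S}\Big(\sum_{j\in S'}G_{ij}\omega_j\Big)^{-1}d\omega\le\frac{e^{o(n)}}{N!},
\]
where $\omega$ ranges over the window.

Group the firms of $S'$ by rounded value $y$. Let $N_y=NQ(y)\ge1$ be the size of a group, and let $\omega_y$ be the sum of its $\omega_j$. Since $\sum_yG(x,y)Q(y)=1$, the weighted AM--GM inequality gives
\[
\sum_jG_{ij}\omega_j=N\sum_yG(\tilde x_i,y)Q(y)\frac{\omega_y}{N_y}\ge N\prod_y\Big(\frac{\omega_y}{N_y}\Big)^{G(\tilde x_i,y)Q(y)} .
\]
Since $\sum_{i\in S}G(\tilde x_i,y)=N$, the product over $i$ is at least $N^N\prod_y(\omega_y/N_y)^{N_y}$. Lebesgue measure on a group's nonnegative coordinates projects to $\omega_y^{N_y-1}\,d\omega_y/(N_y-1)!$, and $\log\omega_y$ ranges over an interval of length $O(g)$. The number of groups is bounded in terms of $\eta$. Hence
\[
I\le N^{-N}\prod_y\frac{N_y^{N_y}}{(N_y-1)!}\int\frac{d\omega_y}{\omega_y}\le N^{-N}\prod_yO(g)\,N_y\,e^{N_y}=\frac{e^{o(n)}}{N!},
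\]
by Stirling's formula. This proves \eqref{eq:one}.

\paragraph{Step 4: The union bound.} For a coupling $\gamma$ of $P$ and $Q$ with masses in multiples of $1/N$, the number of bijections $\sigma$ with $\gamma_\sigma=\gamma$ is
\[
\frac{\prod_x(NP(x))!\,\prod_y(NQ(y))!}{\prod_{x,y}(N\gamma(x,y))!}=N!\,e^{-N\KL(\gamma\|P\otimes Q)+o(n)} .
\]
Each of them has $\prod_iG_{i\sigma(i)}=\exp(N\int\log G\,d\gamma)$. So the sum of \eqref{eq:one} over these bijections is at most
\[
\exp\big(-N\KL(\gamma\|\gamma^*)+O(\eta n)+o(n)\big).
\]
If $\gamma$ and $\gamma^*$ are at total variation distance at least $\epsilon$, then $\KL(\gamma\|\gamma^*)\ge2\epsilon^2$ by Pinsker's inequality. There are $e^{o(n)}$ choices of $(\alpha,\beta,\rho,\gamma)$, and $e^{O(\eta\log(1/\eta))n}$ choices of $(S,S')$. Given $\epsilon$, take $\eta$ small enough that the total probability is exponentially small. Then, with high probability, every $\sigma$ arising in Step 2 has $\gamma_\sigma$ within total variation distance $\epsilon$ of $\gamma^*$.

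Finally, $d(\gamma_\mu,\gamma_\sigma)=O(\eta)$, and $(\tilde\kappa,P,Q)$ is within $O(\eta)$ of $(\kappa,P_n,Q_n)$. These triples lie in a compact set, on which $\Gamma$ is uniformly continuous by Lemma~\ref{lem:bridge}. Choosing first $\epsilon$ and then $\eta$ small enough gives $d(\gamma_\mu,\Gamma_\kappa(P_n,Q_n))\le\delta$. \qed

\end{document}
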